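# The minimax risk of Poisson compressed sensing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constants, the minimax mean squared error of compressed sensing under Poisson noise when the sensing matrix may be any, possibly random, nonnegative flux-preserving matrix. For an $\alpha$-compressible signal of length $m$ and a budget of $I$ photons, the best known rate in a general basis was $(\log m/I)^{2\alpha/(2\alpha+1)}$. We show that sparse matrices attain $1/I$, the rate of a full-resolution detector array, in every orthonormal basis. For $\alpha>1/2$, the number of detectors needed for this is of order $I^{1/(2\alpha)}\log^2m/\log\log m$. The lower bounds hold for all physical matrices. One of them also proves a conjecture of Kunsch and Wnuk.

## 1. Introduction

### The problem

Let $\Delta$ be the probability simplex in $\mathbb R^m$. A matrix $A\in\mathbb R^{N\times m}$ is *physical* if its entries are nonnegative and its column sums are at most $1$. We observe
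$$y\sim\mathrm{Poisson}(IAf),\qquad f\in\Delta,$$
and the loss is $\|\hat f-f\|^2$, where $\|\cdot\|$ is the Euclidean norm. This is the model and the normalized loss of Raginsky, Willett, Harmany and Marcia [1].

For an orthogonal matrix $W$ write $\theta=W^Tf$. As in [1], the signal class is
$$\mathcal F=\{f\in\Delta:\ |\theta|_{(j)}\le\rho j^{-1/q}\text{ for all }j\},$$
where $|\theta|_{(j)}$ is the $j$th largest modulus. Throughout, $I\ge1$, $1\le N\le m$, $m$ is sufficiently large, and
$$L=\log m,\qquad K=N/L,\qquad \gamma=2\alpha=2/q-1 .$$
Let $H_kx$ keep the $k$ entries of $x$ of largest modulus, and put $\sigma_k(x)=\|x-H_kx\|$. For $q<2$ and $f\in\mathcal F$ we have $\sigma_k(\theta)^2\lesssim k^{-\gamma}$.

### Previous results

The main theorem of [1] uses a dense random matrix and, for $N$ large enough, bounds the risk by a multiple of
$$N(L/I)^{\gamma/(\gamma+1)}+\log(m/N)/N .$$

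Jiang, Raskutti and Willett [2] removed the factor $N$ for exactly $k$-sparse signals, obtaining $kL/I$. For $\ell_q$ balls with $q\le1$, Li and Raskutti [3] obtained
$$(L/I)^{\gamma/(\gamma+1)}\tag{1}$$
when $N\gtrsim L(I/L)^{q/2}$ and $I>2NL$. To my knowledge, (1) is the best previous bound in a general basis. Both papers prove matching lower bounds at high intensity, but only for matrices with entries in $[1/(2N),1/N]$.

Sparser matrices have been analyzed for signals that are sparse in the pixel basis.

- Raginsky et al. [4] bound the $\ell_1$ risk of expander matrices, and note that their method works only in that basis.
- Hunt et al. [5] treat exactly $k$-sparse signals and Bernoulli($\pi$) matrices with $k\ll N\pi^2/L$. In our normalization their bound is $(1+\pi k)L/I+kL^2/N^2+kL^2/I^2$.

### New results

Define
$$\mathcal R=\inf_{A,\hat f}\ \sup_{f\in\mathcal F}\ \mathbb E\|\hat f(A,y)-f\|^2 .$$
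The infimum is over all estimators and all laws of a physical $N\times m$ matrix. The expectation is over $A$ and $y$.

For $q<1$ put $Z=LK^\gamma/I$ and
$$\Psi=\min\left\{1,\ \frac1I+\Big(\frac LN\Big)^{\gamma}+\Big(\frac{L^2}{NI\log(e+Z)}\Big)^{\gamma/(\gamma+1)}\right\}.$$
For $q\ge1$ put $n_0=\min\{I,N\}$ and
$$\Psi=\min\left\{1,\ \frac{L}{n_0\log(eN/n_0)}\right\}.$$

Call $W$ *localized* if one of its columns is constant and $\max_j\sum_l|W_{jl}|^{\min(q,1)}\le\Lambda$ for a constant $\Lambda$. The Haar basis is localized for every $q$, since the nonzero entries of each row decay geometrically.

**Theorem 1 (minimax rate).** Fix $q,\rho>0$ and $\varepsilon\in(0,1)$.

(a) For every orthogonal $W$ we have $\mathcal R\lesssim\Psi$. When $q<1$ we assume here that $I\ge L^{3\gamma/(\gamma-1)}$.

(b) If $W$ is localized and $N\le m^{1-\varepsilon}$, then $\mathcal R\gtrsim\Psi$.

The constants depend only on $q,\rho,\varepsilon,\Lambda$.

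For $q<1$ one has $\Psi\lesssim L/I+(L/N)^\gamma$. In the range of [3] this is never worse than (1), and it becomes polynomially better as $N$ grows. Solving $\Psi\asymp1/I$ shows that, under the hypotheses of (a) and (b),
$$\mathcal R\asymp\frac1I\quad\Longleftrightarrow\quad N\gtrsim I^{1/\gamma}\,\frac{\log^2m}{\log\log m}.$$
For example, when $\alpha=1$, about $\sqrt I\log^2m$ detectors give risk $I^{-1}$, while (1) gives $(L/I)^{2/3}$.

The upper bound for $q<1$ follows from an oracle inequality. Unlike that of [1], it needs no positive lower bound on $f$.

**Theorem 2 (oracle inequality).** For each $a\ge1$ there is $C$ with the following property. Let $1\le k\le m$, $2\le t\le L$ and $N\ge CktL/\log t$. There is a random physical matrix, whose law does not depend on $W$, such that for every $W$ some estimator satisfies
$$\mathbb E\|\hat f-f\|^2\le C\Big(\sigma_k(\theta)^2+\frac{L}{tI}+\frac{kL^3}{I^2}+m^{-a}\Big)\qquad\text{for all }f\in\Delta .$$

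For $q<1$, randomization affects at most logarithmic factors.

**Theorem 3 (one matrix for all signals).** Let $q<1$. For every $W$ there are a deterministic physical matrix and an estimator with
$$\sup_{f\in\mathcal F}\mathbb E\|\hat f-f\|^2\lesssim L^3/I+(L^3/N)^\gamma .$$

The following variant of the lower bounds in [2, 3] shows that no estimator can achieve these gains with the earlier matrices.

**Proposition 4.** Let $q\le1$, let $W$ be localized, and let $L\le I\le m^{2(1-\varepsilon)/q}$. If the matrices are restricted by $\sum_i\max_jA_{ij}\le1$, then the minimax risk is $\gtrsim(L/I)^{\gamma/(\gamma+1)}$ for every $N$.

The restriction holds for the matrices of [1, 2, 3], and for any single detector that views masks one after another. Our matrices instead route light to $N$ detectors in parallel.

Finally, one of the lower bounds uses no noise. It gives the following result, conjectured by Kunsch and Wnuk [6, §1], who record the matching upper bound.

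**Corollary 5.** Let $1\le p<2$, $p<r\le\infty$ and $N\le m^{1-\varepsilon}$. Every randomized algorithm using $N$ nonadaptive linear measurements satisfies
$$\sup_{\|x\|_p\le1}\mathbb E\|\hat x-x\|_r\gtrsim\min\{1,(L/N)^{1/p-1/r}\}.$$

The estimators in Theorems 2 and 3 include an exhaustive search, as does that of [1]. No claim is made about running time, or about sharpness of the logarithms in Theorem 3.

### Method and credit

We do not use a restricted isometry property. The main observation is that $\ell_1$ regression on hashed measurements recovers a signal, compressible in any basis, up to an error that is nearly sparse *in the pixel basis*. A second sketch removes that error. Two refinement steps then give the sharp logarithmic factor.

The building block is CountSketch [7]. We also use ideas from Count-Min [8], set queries [9], data-dependent Poisson thresholds [5], and unique-neighbor arguments for expanders. The prior in Section 5.1 is an infinite version of the geometric superposition of Do Ba, Indyk, Price and Woodruff [10].

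## 2. Hashing blocks

A *block with $B$ buckets and flux $n$* is defined by independent uniformly random maps $h:[m]\to[B]$ and $s:[m]\to\{\pm1\}$. It has $2B$ rows, indexed by $(i,\pm)$. Column $j$ has the single nonzero entry $n/I$, in row $(h(j),s(j))$.

Our matrices are stacks of independent blocks, padded with zero rows. Such a stack is physical if the fluxes sum to at most $I$.

For one block define
$$(\Phi x)_i=\sum_{h(j)=i}s(j)x_j,\qquad Y_i=\frac{y_{i,+}-y_{i,-}}n,\qquad T_i=y_{i,+}+y_{i,-}.$$
The counts can be realized as sums of independent variables $X_j\sim\mathrm{Poisson}(nf_j)$, independent of $(h,s)$. With $\xi=X/n-f$,
$$Y=\Phi(f+\xi),\qquad\mathbb E\xi=0,\qquad\mathbb E\|\xi\|^2=1/n .$$
A subscript $b$ indicates the block. We use five standard facts.

**(F1)** For fixed $v,x$, expanding in the signs gives $\mathbb E\|\Phi x\|^2=\|x\|^2$ and
$$\mathbb E\big(\langle\Phi v,\Phi x\rangle-\langle v,x\rangle\big)^2\le2\|v\|^2\|x\|^2/B .$$

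**(F2)** If each of $d$ independent trials fails with probability at most $\pi$, then at least $d/4$ fail with probability at most $2^d\pi^{d/4}=(16\pi)^{d/4}$.

**(F3)** Let $d$ be odd. If $|V_b-v|\le\epsilon_b$ for more than $3d/4$ indices $b$, then
$$|\operatorname{med}_bV_b-v|^2\le\frac4d\sum_b\epsilon_b^2 .$$
Indeed, at least $d/4$ of these indices have $|V_b-v|\ge|\operatorname{med}V-v|$. We always take $d$ odd.

**(F4)** Let $S$ and $\hat S$ index the $k$ largest entries of $x$ and $v$ respectively. Then
$$\|H_kv-x\|\le\sigma_k(x)+2\|(v-x)_S\|+2\|v_{\hat S\setminus S}\|.$$
Indeed, $H_kv$ is a best $k$-term approximation of $v_{S\cup\hat S}$, so $\|H_kv-x_S\|\le2\|v_{S\cup\hat S}-x_S\|$.

**(F5)** [5, Lemma 1]. Let $y_i$ be independent Poisson variables, let $R_i$ be real, and put $D=|\sum R_i(y_i-\mathbb Ey_i)|$. For $\lambda>0$,
$$\mathbb P\Big(D>\sqrt{2\lambda\textstyle\sum R_i^2\,\mathbb Ey_i}+\lambda\|R\|_\infty/3\Big)\le2e^{-\lambda},$$
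$$\mathbb P\Big(D>\sqrt{2\lambda\textstyle\sum R_i^2y_i}+3\lambda\|R\|_\infty\Big)\le3e^{-\lambda}.$$

The next lemma says that hashing detects the tail of a fixed vector with overwhelming probability.

**Lemma 6.** Let $c_1=1/768$. For $d$ blocks with $k$ buckets and any fixed $x$,
$$\mathbb P\Big(\sum_b\|\Phi_bx\|_1<c_1d\sqrt k\,\sigma_k(x)\Big)\le2e^{-c_1dk}.$$

*Proof.* We may assume that $x$ has more than $k$ nonzero entries. Choose $\tau>0$ so that the numbers $a_j=\min\{1,x_j^2/\tau^2\}$ sum to $k$. At most $k$ entries have $|x_j|\ge\tau$, so $\sigma_k(x)\le\tau\sqrt k$.

The load $M_{b,i}=\sum_{h_b(j)=i}a_j$ has mean $1$ and second moment at most $2$. Since $\min\{M,1\}\ge M-M^2/4$, the sum $\sum_{b,i}\min\{M_{b,i},1\}$ has mean at least $dk/2$.

Changing $h_b(j)$ changes this sum by at most $a_j$, and $\sum_{b,j}a_j^2\le dk$. By McDiarmid's inequality, the sum is at least $dk/4$ except with probability $e^{-dk/8}$. In that case at least $dk/8$ buckets have load at least $1/8$.

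Condition on the maps $h_b$. In each such bucket, $(\Phi_bx)_i$ is a Rademacher sum of variance at least $\tau^2/8$. By Paley–Zygmund, its modulus is at least $\tau/4$ with probability at least $1/12$. These events are independent. By Chernoff's bound, at least $dk/192$ of them occur, except with probability $e^{-dk/768}$. Then $\sum_b\|\Phi_bx\|_1\ge dk\tau/768$. ∎

Let $\Gamma$ be the set of vectors $W\vartheta$ of norm at most $1$, where $\vartheta$ is $k$-sparse with entries in $m^{-a-1}\mathbb Z$. Then $\log|\Gamma|\lesssim kL$. Rounding $H_k\theta$ toward zero gives $g_0\in\Gamma$ with
$$\|f-g_0\|\le\sigma_k(\theta)+m^{-a}.$$

## 3. Proof of Theorem 2

### 3.1 A pilot estimate

**Lemma 7.** With $O(kL)$ rows and total flux $I/2$ one can construct $f_0\in\Delta$ such that
$$\mathbb E\|f_0-f\|^2\lesssim\sigma_k(\theta)^2+L/I+m^{-a}.$$

*Proof.* Use two groups of $d\asymp L$ blocks, with $d/L$ sufficiently large. Each block has flux $n=I/(4d)$.

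*First group.* These blocks have $k$ buckets. Let $g$ minimize $\sum_b\|Y_b-\Phi_bg\|_1$ over $\Gamma$. Comparison with $g_0$ gives
$$\sum_b\|\Phi_b(f-g)\|_1\le\sqrt k\sum_b\big(\|\Phi_b(f-g_0)\|+2\|\Phi_b\xi_b\|\big).$$
With probability at least $1-m^{-a}$, the lower bound of Lemma 6 holds for all $x\in f-\Gamma$. Put $r=f-g$, and note that $\|r\|\le2$ always. By (F1),
$$\mathbb E\,\sigma_k(r)^2\lesssim\sigma_k(\theta)^2+L/I+m^{-a}.\tag{2}$$
The left side refers to the pixel basis.

*Second group.* These blocks have $B=128k$ buckets. Condition on $g$ and put
$$V_{b,j}=\langle\Phi_be_j,Y_b-\Phi_bg\rangle=\langle\Phi_be_j,\Phi_b(r+\xi_b)\rangle,\qquad\tau^2=\frac2k\Big(\sigma_k(r)^2+\frac1n\Big).$$
The index $j$ shares its bucket with another index in the support of $H_kr$ with probability at most $1/128$. Apply (F1) and Chebyshev's inequality to the remaining vector $r-H_kr+\xi_b$. We obtain
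$$\mathbb P\big(|V_{b,j}-r_j|>\tau+|\xi_{b,j}|\big)\le1/64 .$$

Let $v_j=\operatorname{med}_bV_{b,j}$. By (F2) and (F3), with probability at least $1-m^{-a}$,
$$|v_j-r_j|^2\le8\tau^2+\frac8d\sum_b\xi_{b,j}^2\qquad\text{for all }j .$$
On this event (F4) gives
$$\|H_kv-r\|^2\lesssim\sigma_k(r)^2+k\tau^2+\frac1d\sum_b\|\xi_b\|^2 .$$
Let $f_0$ be the Euclidean projection of $g+H_kv$ onto $\Delta$. Projection does not increase the error, and it bounds the loss by $2$ on the exceptional event. Take expectations and use (2). ∎

### 3.2 Refinement

**Lemma 8.** There is a stack of blocks with $O(ktL/\log t)$ rows and total flux $I/4$ with the following property. From its output and any fixed $g\in\Delta$ one can construct $g^+\in\Delta$ such that
$$\mathbb E\|g^+-f\|^2\lesssim t^{-1/2}\|g-f\|^2+\sigma_k(\theta)^2+\frac L{tI}+\frac{kL^3}{I^2}+m^{-a}.$$
The stack does not depend on $g$ or $W$.

*Proof.* Put $r=f-g$ and $B=\lceil kt\rceil$. Let $J$ index the $\min\{B,m\}$ largest entries of $g$. Then
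$$f_j\le1/B+|r_j|\qquad(j\notin J).\tag{3}$$

*Step 1: the bright pixels.* Use one block with $\lceil B\sqrt t\rceil$ buckets and flux $I/8$. It fits the row budget because $\sqrt t\log t\lesssim L$. Put $z_j=\langle\Phi e_j,Y-\Phi g\rangle$ for $j\in J$, and $z_j=0$ otherwise. By (F1),
$$\mathbb E\|z-r_J\|^2\lesssim t^{-1/2}\|r\|^2+1/I .\tag{4}$$

Condition on $z$. Define $f'=g+z+r_{J^c}$ and $\theta'=W^Tf'$. Then
$$f'-f=z-r_J,\qquad\sigma_k(\theta')\le\sigma_k(\theta)+\|z-r_J\|.\tag{5}$$
Let $w_l$ be the $l$th column of $W$, and let $v_l=(w_l)_{J^c}$. Then $\theta'_l=\langle w_l,g+z\rangle+\langle v_l,r\rangle$, and only the last term is unknown.

*Step 2: coefficient estimates.* Use $d\asymp L/\log t$ blocks, with $d\ge8(a+1)L/\log t$. Each has $B$ buckets and flux $n=I/(8d)$. Put
$$V_{b,l}=\langle w_l,g+z\rangle+\langle\Phi_bv_l,Y_b-\Phi_bg\rangle .$$
Then
$$V_{b,l}-\theta'_l=\big(\langle\Phi_bv_l,\Phi_br\rangle-\langle v_l,r\rangle\big)+\langle\Phi_bv_l,\Phi_b\xi_b\rangle.\tag{6}$$

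Set $\tau^2=128\sqrt t\,\|r\|^2/B$ and $\lambda=\log(192\sqrt t)$. Define the observable width
$$\omega_{b,l}=\frac1n\Big(\sqrt{2\lambda\textstyle\sum_i(\Phi_bv_l)_i^2\,T_{b,i}}+3\lambda\|\Phi_bv_l\|\Big).$$
By (F1), the first term of (6) exceeds $\tau$ in modulus with probability at most $1/(64\sqrt t)$. By the second inequality of (F5), applied conditionally on $(h_b,s_b)$, the second term exceeds $\omega_{b,l}$ in modulus with at most the same probability.

By (F2), the following event therefore has probability at least $1-m^{-a}$: for every $l$, more than $3d/4$ blocks satisfy $|V_{b,l}-\theta'_l|\le\tau+\omega_{b,l}$.

Soft-threshold in each block and take medians:
$$U_l=\operatorname{med}_b\ \operatorname{sign}(V_{b,l})\,(|V_{b,l}|-\omega_{b,l})_+ .$$
This does not require knowledge of $\tau$. In each good block, the thresholded value has modulus at most $|\theta'_l|+\tau$ and lies within $\tau+2\omega_{b,l}$ of $\theta'_l$. So on the event above, using (F3),
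$$|U_l|\le|\theta'_l|+\tau,\qquad|U_l-\theta'_l|^2\lesssim\tau^2+\frac1d\sum_b\omega_{b,l}^2 .$$
Let $S$ index the $k$ largest entries of $\theta'$. This set is independent of the blocks of Step 2. By (F4), on the same event,
$$\|H_kU-\theta'\|^2\lesssim\sigma_k(\theta')^2+k\tau^2+\frac1d\sum_b\sum_{l\in S}\omega_{b,l}^2.\tag{7}$$
Here $k\tau^2\le128\,t^{-1/2}\|r\|^2$.

*Step 3: the widths.* For fixed $v$ with $\|v\|\le1$,
$$\mathbb E\sum_i(\Phi v)_i^2T_i=n\sum_jf_j\,\mathbb E(\Phi v)_{h(j)}^2\le n\Big(\sum_jf_jv_j^2+\frac1B\Big).$$
The numbers $P_j=\sum_{l\in S}W_{jl}^2$ lie in $[0,1]$ and sum to $k$. By (3) and Cauchy–Schwarz,
$$\sum_{j\notin J}f_jP_j\le k/B+\sqrt k\,\|r\| .$$
Since $\lambda/n\asymp L/I$, it follows that
$$\sum_{l\in S}\mathbb E\,\omega_{b,l}^2\lesssim\frac LI\Big(\frac1t+\sqrt k\,\|r\|\Big)+\frac{kL^2}{I^2}\lesssim\frac L{tI}+\frac{\|r\|^2}{\sqrt t}+\frac{\sqrt t\,kL^2}{I^2}.\tag{8}$$

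Let $g^+$ be the projection of $WH_kU$ onto $\Delta$. Combine (4), (5), (7) and (8), using $t\le L$. ∎

To prove Theorem 2, stack the blocks of Lemma 7 with two independent copies of those of Lemma 8, and refine $f_0$ twice. The pilot error is multiplied by $O(1/t)$, so its term $L/I$ becomes $L/(tI)$. The total flux is $I$ and the number of rows is $O(ktL/\log t)$. All blocks are drawn in advance, so the design is nonadaptive. ∎

## 4. Proof of Theorem 1(a)

**The case $q<1$.** For $\kappa\ge1$ put
$$t=\min\{L,\,2\kappa\log(e\kappa)\},\qquad k=\lfloor\min\{cK/\kappa,\ I^{1/\gamma}\}\rfloor .$$
We have $t/\log t\lesssim\kappa$. So for a small constant $c$, Theorem 2 applies with $a=\gamma$ whenever $k\ge1$. The hypothesis on $I$ gives $kL^3/I^2\le1/I$. Since $L/I=ZK^{-\gamma}$,
$$\mathcal R\lesssim\frac1I+K^{-\gamma}\Big(\kappa^\gamma+\frac Z{\kappa\log(e\kappa)}\Big).$$
If $k=0$ this bound is trivial, because then $\kappa/K>c$ and $\mathcal R\le2$.

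Choose $\kappa$ equal to
$$\kappa_*=\big(1+Z/\log(e+Z)\big)^{1/(\gamma+1)}.$$
Then $\log(e\kappa_*)\asymp\log(e+Z)$, so $\mathcal R\lesssim1/I+(\kappa_*/K)^\gamma$. Substituting the definition of $Z$ gives
$$\Psi\asymp\min\{1,\ 1/I+(\kappa_*/K)^\gamma\}.\tag{9}$$
This proves the claim.

**The case $q\ge1$.** We prove the bound on all of $\Delta$. Put $M=\min\{I,N/128\}$ and $\kappa=N/M\ge128$. Choose $d\asymp L/\log\kappa$ with $(64/\kappa)^{d/4}\le m^{-2}$. It suffices to prove $\mathcal R\lesssim d/M$, and we may assume $N\ge2d$.

Use $d$ blocks with $B=\lfloor N/(2d)\rfloor$ buckets and flux $n=M/d$. The probability that bucket $h(j)$ receives a photon from a pixel other than $j$ is at most $n/B\le4/\kappa$. Otherwise $T_{h(j)}/n=f_j+\xi_j$.

Estimate $f_j$ by $\operatorname{med}_bT_{b,h_b(j)}/n$, and project the result onto $\Delta$. By (F2) and (F3), the loss is at most $(4/d)\sum_b\|\xi_b\|^2$ except with probability $1/m$. The risk is thus at most $4d/M+2/m\lesssim d/M$. ∎

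## 5. Lower bounds

We bound the Bayes risk for each fixed $A$, using priors that do not depend on $A$. The bounds then hold for random $A$ as well. Write $\mathrm{MI}$ for mutual information. We use two standard inequalities:
$$\mathrm{KL}(\mathrm{Poisson}(\mu')\,\|\,\mathrm{Poisson}(\mu))\le(\mu'-\mu)^2/\mu,\tag{10}$$
$$\mathrm{Entropy}(Q)\le D\log(e+eN/D)\quad\text{if }Q\in\mathbb Z_+^N,\ \mathbb E\|Q\|_1\le D.\tag{11}$$
The second holds because independent geometric variables of mean $D/N$ maximize the entropy.

Let $p=\min\{q,1\}$, and let $u\in\Delta$ be the uniform vector. For $z\ge0$ put
$$f_z=(1-\|z\|_1)u+z .$$
If $W$ is localized and $\|z\|_1\le1$, then $\|W^Tf_z\|_p^p\le m^{-p/2}+\Lambda\|z\|_p^p$. So there is a constant $c_0\in(0,1/2]$ such that
$$\|z\|_p\le c_0\quad\Longrightarrow\quad f_z\in\mathcal F\ \text{ and }\ f_z\ge u/2 .$$

In this section $x$ is the indicator vector of a uniformly random $k$-subset of $[m]$.

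**Lemma 9.** Let $k\le m^{1-\varepsilon}$, $1\le r\le\infty$ and $c_2=\varepsilon/16$. If an observation $y$ satisfies $\mathrm{MI}(x;y)\le c_2kL$, then every estimator has $\|\hat x-x\|_r\ge k^{1/r}/2$ with probability at least $1/2$.

*Proof.* Two $k$-sets whose indicators lie in one open ball of radius $k^{1/r}/2$ share more than $k/2$ elements. Such a ball therefore has prior mass at most $\pi=2^k(k/m)^{k/2}$. For large $m$, $\log(1/\pi)\ge\varepsilon kL/4$. Fano's inequality in its distance form [11] bounds the success probability by
$$\frac{\mathrm{MI}(x;y)+\log2}{\log(1/\pi)}\le\frac12 .\qquad∎$$

In particular, for the prior $f_{\delta x}$,
$$\delta\le c_0k^{-1/p}\ \text{ and }\ \mathrm{MI}(x;y)\le c_2kL\quad\Longrightarrow\quad\text{Bayes risk}\gtrsim k\delta^2.\tag{12}$$

### 5.1 Too few detectors

Let $x_0,x_1,\dots$ be independent copies of $x$, and put $z=\sum_{i\ge0}5^{-i}x_i$.

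**Lemma 10.** For every real $N\times m$ matrix $A$, $\ \mathrm{MI}(x_0;Az)\le N\log5$.

*Proof.* Let $G$ be an independent standard Gaussian vector in $\mathbb R^N$. Let $\mathsf h(\sigma)$ be the differential entropy of $Az+\sigma G$. It is finite and nondecreasing in $\sigma>0$.

We have $z=x_0+z'/5$, where $z'$ is independent of $x_0$ and distributed as $z$. Given $x_0$, the vector $Az+\sigma G$ is a translate of $(Az'+5\sigma G)/5$. Hence
$$\mathrm{MI}(x_0;Az+\sigma G)=\mathsf h(\sigma)-\mathsf h(5\sigma)+N\log5\le N\log5 .$$
Let $\sigma\to0$ and use lower semicontinuity of mutual information under weak convergence. ∎

Take $k=\lceil N\log5/(c_2L)\rceil\asymp\max\{1,K\}$. For large $m$ we have $k\le N$. Since $\|z-x_0\|_r\le k^{1/r}/4$, Lemmas 9 and 10 show that every estimator based on $Az$ satisfies
$$\mathbb P\big(\|\hat z-z\|_r\ge k^{1/r}/4\big)\ge1/2.\tag{13}$$

Now $\|z\|_p\lesssim k^{1/p}$, and $\|z\|_1=5k/4$ is deterministic. Use the prior $f_{\delta z}$, with $\delta$ a small multiple of $k^{-1/p}$. The law of $y$ depends on $z$ only through $Az$. So (13) with $r=2$ gives
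$$\mathcal R\gtrsim\min\{1,K^{1-2/p}\}.\tag{14}$$

**Proof of Corollary 5.** For the exponent $p\ge1$ of the corollary, $\frac45k^{-1/p}z$ lies in the unit ball of $\ell_p$. By (13), the expected $\ell_r$ error under this prior is at least $k^{1/r-1/p}/10$. ∎

### 5.2 Too few photons

Compare $f_{\delta e_1}$ for $\delta=c_0/2$ and $\delta=(c_0/2)(1+I^{-1/2})$. Their squared distance is of order $1/I$. By (10), the divergence between the direct observations $\mathrm{Poisson}(If)$ is at most
$$(c_0^2/4)(2/c_0+2)\le3/8 .$$
For physical $A$, the vector $y$ is obtained from the direct observation by randomly routing or discarding photons. Data processing and Le Cam's two-point bound give
$$\mathcal R\gtrsim1/I.\tag{15}$$

Now let $q\ge1$ and $I<N$. By (11), $\mathrm{MI}(x;y)\le I\log(e+eN/I)$. Take
$$k=\lceil I\log(e+eN/I)/(c_2L)\rceil\le N,\qquad\delta=c_0/k .$$
Then (12) gives $\mathcal R\gtrsim1/k\asymp\Psi$. For $I\ge N$ use (14). This proves Theorem 1(b) for $q\ge1$.

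### 5.3 The intermediate regime

**Lemma 11.** Let $A$ be physical and $k\delta\le1/2$. Under the prior $f_{\delta x}$, for every $H>0$,
$$\mathrm{MI}(x;y)\le H+D\log(e+eN/D),\qquad D=2\delta^2k^2IN/H .$$

*Proof.* Discard the zero rows of $A$ and put $a_i=(Au)_i>0$. Then $\sum a_i\le1$. Given $x$, the count $y_i$ has mean $\mu_i+S_i$, where
$$\mu_i=I(1-k\delta)a_i\ge Ia_i/2,\qquad S_i=I\delta(Ax)_i,\qquad\mathbb ES_i=I\delta ka_i .$$
Therefore
$$\sum_i\frac{\mathbb ES_i}{\sqrt{\mu_i}}\le\delta k\sqrt{2I}\sum_i\sqrt{a_i}\le\delta k\sqrt{2IN}=:P .$$

Put $\lambda=H/P$ and $Q_i=\lfloor S_i/(\lambda\sqrt{\mu_i})\rfloor$. Then $\mathbb E\|Q\|_1\le P/\lambda=D$. The remainder $S_i-\lambda\sqrt{\mu_i}\,Q_i$ lies between $0$ and $\min\{S_i,\lambda\sqrt{\mu_i}\}$.

Compare the law of $y$ given $x$ with the product of Poisson laws of means $\mu_i+\lambda\sqrt{\mu_i}\,Q_i$. This product depends only on $Q$, so (10) gives
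$$\mathrm{MI}(x;y\mid Q)\le\sum_i\frac{\lambda\sqrt{\mu_i}\,\mathbb ES_i}{\mu_i}\le\lambda P=H .$$
Finally, $\mathrm{MI}(x;y)\le\mathrm{Entropy}(Q)+\mathrm{MI}(x;y\mid Q)$. Apply (11). ∎

Let $q<1$. By (9) and (15), it remains to prove $\mathcal R\gtrsim\min\{1,(\kappa_*/K)^\gamma\}$. If $Z<1$, then $\kappa_*\asymp1$ and this is (14).

If $Z\ge1$, then $Z\asymp\kappa_*^{\gamma+1}\log(e\kappa_*)$. For a small constant $\eta\le c_0$ take
$$k=\lceil K/\kappa_*\rceil\le N,\qquad\delta=\eta k^{-1/q},\qquad H=\frac{c_2kL}2\ge\frac{c_2N}{2\kappa_*}.$$
In Lemma 11 we then have
$$D=\frac{4\eta^2}{c_2}k^{-\gamma}IK\le\frac{4\eta^2}{c_2}\,\frac{\kappa_*^\gamma N}Z\lesssim\frac{\eta^2N}{\kappa_*\log(e\kappa_*)} .$$
The function $D\log(e+eN/D)$ is increasing, so it is at most a constant times $\eta^2\log(e/\eta)\,N/\kappa_*$. This is at most $H$ for small $\eta$. Hence $\mathrm{MI}(x;y)\le c_2kL$, and (12) gives $\mathcal R\gtrsim k^{-\gamma}$. This completes the proof of Theorem 1. ∎

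**Proof of Proposition 4.** Use the prior $f_{\delta x}$, whose mean is $u$, and again put $a_i=(Au)_i$. The coordinates of $x$ are negatively correlated and $A\ge0$, so
$$\operatorname{Var}(Ax)_i\le\frac km\sum_jA_{ij}^2\le ka_i\max_jA_{ij}.$$
Compare with $\mathrm{Poisson}(IAu)$ and use (10), omitting zero rows:
$$\mathrm{MI}(x;y)\le I\delta^2\sum_i\frac{\operatorname{Var}(Ax)_i}{a_i}\le I\delta^2k .$$
Take $k=\lfloor(I/L)^{q/2}\rfloor$ and $\delta=\eta\sqrt{L/I}$ with $\eta$ small. Then (12) gives risk $\gtrsim(L/I)^{1-q/2}$, and $1-q/2=\gamma/(\gamma+1)$. ∎

## 6. Proof of Theorem 3

Put $k=\lfloor\min\{cN/L^3,\,I/L\}\rfloor$ for a small constant $c$. If $k=0$ the claim is trivial. Let $\nu$ range over the powers of two in $[1,k]$, and let $\ell\lesssim L$ be their number. Define $\Gamma$ and $g_0$ as in Section 2, with $a=\gamma$.

**The matrix.** For a large constant $C_1$, use the following groups of blocks.

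- A base group has $d\asymp C_1L$ blocks with $k$ buckets. They share flux $I/2$ equally.
- For each $\nu$, a group has $d_\nu=\lceil C_1\ell kL/\nu\rceil$ blocks with $4\nu$ buckets. They share flux $I'=I/(2\ell)$ equally.

There are $O(\ell^2kL)$ rows, which is at most $N$ for small $c$. Write $Y$ and $\Phi x$ for the vectors stacked over all blocks.

**The estimator.** Let $E_\nu$ be the set of vectors $v\in\{0,\pm1\}^m$ with exactly $\nu$ nonzero entries. Call $j\in\operatorname{supp}v$ *isolated* in block $b$ if no other element of $\operatorname{supp}v$ lies in its bucket. Summing over the blocks of group $\nu$, define
$$F_v(Y)=\frac1{d_\nu\sqrt\nu}\sum_b\ \sum_{j\text{ isolated in }b}v_j\,s_b(j)\,Y_{b,h_b(j)} .$$
Define the seminorm
$$\mathcal N(Y)=\frac1{d\sqrt k}\sum_{b\in\text{base}}\|Y_b\|_1+\Big(\sum_\nu\max_{v\in E_\nu}F_v(Y)^2\Big)^{1/2}.$$
Let $\hat f$ minimize $\mathcal N(Y-\Phi g)$ over $g\in\Gamma$.

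**A good realization.** Fix $v\in E_\nu$, and let $\pi_j$ be the fraction of blocks of its group in which $j$ is isolated. Then
$$F_v(\Phi x)=\nu^{-1/2}\sum_{j\in\operatorname{supp}v}\pi_jv_jx_j+\epsilon_v(x).$$
Given the hashes and the signs on $\operatorname{supp}v$, the term $\epsilon_v(x)$ is a Rademacher sum of variance at most $\|x\|^2/(\nu d_\nu)$.

For fixed $v$ and $x$, each of the following fails with probability at most $3e^{-c'C_1kL}$, where $c'>0$ is absolute.

1. $|\epsilon_v(x)|\le c_1\|x\|/(2\sqrt\ell)$. This is Hoeffding's inequality.
2. $\sum_j\pi_j\ge\nu/2$. The number of isolated pairs $(b,j)$ has mean at least $3\nu d_\nu/4$. It changes by at most $2$ when one of the $\nu d_\nu$ relevant hash values changes, so McDiarmid's inequality applies.
3. $c_1\sigma_k(x)\le(d\sqrt k)^{-1}\sum_{\text{base}}\|\Phi_bx\|_1\le2\|x\|$. The lower bound is Lemma 6. For the upper bound, the sum has mean at most $d\sqrt k\|x\|$ and changes by at most $2|x_j|$ when $(h_b(j),s_b(j))$ changes.

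Let $\mathcal T$ be the union of $\Gamma-\Gamma$ with $1/2$-nets, of size at most $5^k$, of the unit spheres of all spans of $k$ columns of $W$. Both $\mathcal T$ and $\bigcup E_\nu$ have size $e^{O(kL)}$. For large $C_1$, some realization therefore satisfies 1–3 for all $x\in\mathcal T$ and all $v$. Fix such a realization.

For every $x$,
$$\sum_\nu\nu|x|_{(\nu)}^2\ge\|H_kx\|^2,\qquad\sum_\nu\frac1\nu\Big(\sum_{j\le\nu}|x|_{(j)}\Big)^2\lesssim\|x\|^2 .$$
The first inequality follows by grouping indices dyadically. The second follows from $(\sum_{j\le\nu}|x|_{(j)})^2\le2\sqrt\nu\sum_{j\le\nu}\sqrt j\,|x|_{(j)}^2$.

For $x\in\mathcal T$, take $v$ to be the sign pattern of the $\nu$ largest entries of $x$, with $\operatorname{sign}0=1$. Properties 1–3 and the first inequality give
$$\mathcal N(\Phi x)\ge c_1\sigma_k(x)+\tfrac12\|H_kx\|-\tfrac{c_1}2\|x\|\ge\tfrac{c_1}2\|x\|.\tag{16}$$
Properties 1 and 3 and the second inequality give $\mathcal N(\Phi x)\lesssim\|x\|$ on $\mathcal T$. A seminorm bounded on a $1/2$-net of a sphere is at most twice that bound on the sphere. So $\mathcal N(\Phi x)\lesssim\|x\|$ whenever $W^Tx$ is $k$-sparse.

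**The risk.** By (16) and the definition of $\hat f$,
$$\|\hat f-g_0\|\lesssim\mathcal N(\Phi(f-g_0))+\mathcal N(Y-\Phi f).$$

For the first term, split the coefficients of $f-g_0$ into the rounding error and consecutive groups of $k$ tail coefficients of $\theta$. Since $q<1$,
$$\mathcal N(\Phi(f-g_0))\lesssim m^{-\gamma}+\sum_{i\ge1}\sqrt k\,(ik)^{-1/q}\lesssim k^{-\gamma/2}.$$

For the second term, each base block has $\mathbb E\|Y_b-\Phi_bf\|^2=2d/I\lesssim L/I$. Also, $I'\sqrt\nu\,F_v(Y-\Phi f)$ is a signed sum of independent centered Poisson counts whose means total at most $I'$. Use the first inequality of (F5), take a union bound over $|E_\nu|\le(2m)^\nu$ patterns, and integrate the tail:
$$\mathbb E\max_{v\in E_\nu}F_v(Y-\Phi f)^2\lesssim L/I'+\nu L^2/I'^2 .$$
Summing over $\nu$ and using $k\le I/L$ gives $\mathbb E\,\mathcal N(Y-\Phi f)^2\lesssim\ell^2L/I$.

Thus, uniformly over $f\in\mathcal F$,
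$$\mathbb E\|\hat f-f\|^2\lesssim k^{-\gamma}+L^3/I\lesssim(L^3/N)^\gamma+L^3/I .\qquad∎$$
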